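\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddc}{\frac{\dbar\partial}{2\pi\sqrt{-1}}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Trs}{\mathrm{Tr}_s}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Gev}{\mathscr{S}}
\newcommand{\Tp}{\mathsf{T}_p}
\newcommand{\nat}{\mathbb{N}}
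\newcommand{\proj}{\mathbb{P}}

\title{On the full asymptotics of analytic torsion forms\\ and exponentially small remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We prove that the holomorphic analytic torsion forms of the powers $L^p$ of a fibrewise positive line bundle have a full asymptotic expansion as $p\to\infty$. The expansion holds at the level of forms and needs no Kähler assumption. It also holds for direct images of $L^p$, such as symmetric powers of a positive vector bundle. This answers a question of Finski, who treated the Ray--Singer torsion of $L^p$. Our second result concerns real analytic metrics. Modulo $\partial$- and $\dbar$-exact forms, the coefficients then grow at most factorially, and the expansion determines the torsion up to $O(e^{-cp})$. This is new already for the Ray--Singer torsion, and the factorial bound is optimal.

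\tableofcontents

\section{Introduction}

Let $(M,g^{TM})$ be a compact Hermitian manifold of dimension $n$, let $L$ be a positive Hermitian line bundle and let $E$ be a holomorphic Hermitian vector bundle over $M$. Bismut--Vasserot \cite{BV1} found the leading behaviour of the Ray--Singer torsion \cite{RS} of $L^p\otimes E$ as $p\to\infty$. Finski \cite[Theorem 1.1]{Fi} extended their formula to a full expansion
\begin{equation}\label{eq_fin}
-2\log T(g^{TM},h^{L^p\otimes E})\sim\sum_{i\geq0}p^{n-i}(\alpha_i\log p+\beta_i).
\end{equation}
In the introduction of \cite{Fi} he proposed to extend (\ref{eq_fin}) to the torsion forms of a possibly non-Kähler fibration, in the setting where Puchol \cite{Pu} had found the leading terms. We obtain this extension here. We also show that for real analytic metrics the error can be made exponentially small.

Our setting is the following. Let $q:Y\to X$ and $\pi:X\to B$ be proper holomorphic submersions with fibres of dimensions $m$ and $n$, and with relative tangent bundles $Tq$ and $T\pi$. Let $\Theta$ be a smooth real $(1,1)$-form on $X$, positive along the fibres of $\pi$ and not necessarily closed. Let $(L,h^L)$ and $(E,h^E)$ be holomorphic Hermitian bundles on $Y$, with $L$ of rank one. We assume that
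\[
\omega:=c_1(L,h^L)\quad\text{is positive along the fibres of }\pi\circ q .
\]
Over a relatively compact open subset of $B$, and for $p$ large,
\[
F_p:=q_*(L^p\otimes E)
\]
is a vector bundle on $X$. We give it the $L^2$-metric defined by $h^L$, $h^E$ and $\omega$. There are two basic examples.
\begin{enumerate}
\item If $Y=X$, then $m=0$ and $F_p=L^p\otimes E$.
\item Let $G$ be a bundle on $X$ which is Griffiths-positive along the fibres. Take $Y=\proj(G^*)$, $L=\mathcal O(1)$, and $E$ pulled back from $X$. Then $F_p=\mathrm{Sym}^pG\otimes E$, with a constant multiple of the usual metric. This constant does not affect the torsion.
\end{enumerate}
Let $\TT_p=\TT(\Theta,h^{F_p})$ be the analytic torsion form \cite{BK,Bi}, see Section \ref{sec_def}, and let $\TT_p^{[k]}$ be its component of bidegree $(k,k)$. The function $\TT_p^{[0]}$ is $-2\log T$ of the fibres. We fix $k$ and set
\[
d:=n+m+k .
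\]
For a form $\eta$ on an open set $U\Subset B$ and $l\in\nat$, put
\[
|\eta|_{l,U}:=\inf_{\eta_1,\eta_2}\|\eta+\partial\eta_1+\dbar\eta_2\|_{\CC^l(U)} .
\]
On functions this is the $\CC^l$-norm. We write $\eta\equiv\eta'$ if all these seminorms vanish on $\eta-\eta'$. Finally, let $\Td'(A)=\frac{\partial}{\partial\varepsilon}\Td(A+\varepsilon\,\mathrm{Id})|_{\varepsilon=0}$.

\begin{thm}\label{thm_1}
There are smooth real $(k,k)$-forms $\alpha_i,\beta_i$, $i\in\nat$, on $B$, given by the local formulas (\ref{eq_coef}), such that for any $J,l\in\nat$ and $U\Subset B$, as $p\to\infty$,
\begin{equation}\label{eq_main}
\Big\|\TT_p^{[k]}-\sum_{i<J}p^{d-i}(\alpha_i\log p+\beta_i)\Big\|_{\CC^l(U)}=O(p^{d-J}\log p).
\end{equation}
For $i>d$ we have $\alpha_i\equiv0$, and even $\alpha_i=0$ if $Y=X$. Moreover,
\begin{equation}\label{eq_log}
A(p):=\sum_{i\leq d}\alpha_ip^{d-i}\equiv\Big[\int_{Y/B}q^*(n\Td-\Td')(T\pi)\,\Td(Tq)\,\ch(E)\,e^{p\omega}\Big]^{[k]}.
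\end{equation}
\end{thm}

\begin{rem}
For $Y=X$ and $k=0$, (\ref{eq_main}) is Finski's expansion, and (\ref{eq_log}) is due to Köhler \cite{K2}. For general $m$ and $k$, the term $i=0$ of (\ref{eq_main}), with error $o(p^d)$, is due to Puchol \cite{Pu}, who also computed it.
\end{rem}

Our second result controls the remainder uniformly in the order of truncation.

\begin{thm}\label{thm_2}
Suppose that $\Theta$, $h^L$ and $h^E$ are real analytic. For any $l\in\nat$ and $U\Subset B$ there are $C,p_0>0$ such that, for all $J\in\nat$ and $p\geq p_0$,
\begin{equation}\label{eq_gev}
|\beta_J|_{l,U}\leq C^{J+1}J!,\qquad
\Big|\TT_p^{[k]}-A(p)\log p-\sum_{i<J}\beta_ip^{d-i}\Big|_{l,U}\leq C^{J+1}J!\,p^{d-J}.
\end{equation}
\end{thm}

Taking $B$ to be a point and $J$ proportional to $p$, we get the following refinement of (\ref{eq_fin}).

\begin{cor}\label{cor_1}
If $g^{TM}$, $h^L$ and $h^E$ are real analytic, then $|\beta_i|\leq C^{i+1}i!$, and for every small $\varepsilon>0$ there is $c>0$ such that
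\[
-2\log T(g^{TM},h^{L^p\otimes E})=\log p\int_M(n\Td-\Td')(TM)\,\ch(L^p\otimes E)+\sum_{i\leq\varepsilon p}\beta_ip^{n-i}+O(e^{-cp}).
\]
If $G$ has a real analytic Griffiths-positive metric, the same holds with $\mathrm{Sym}^pG$ in place of $L^p$ and $p^{n+\mathrm{rk}\,G-1-i}$ in place of $p^{n-i}$.
\end{cor}

\begin{rem}\label{rem_sharp}
1. The factorial cannot be lowered. For $\mathcal O(1)$ over $\proj^1$ with the Fubini--Study metric, we show that $\limsup_i(|\beta_i|/i!)^{1/i}\geq1/(2\pi)$.

2. For $k>0$, Theorem \ref{thm_1} holds for the forms themselves, whereas we prove Theorem \ref{thm_2} only modulo $\partial$- and $\dbar$-exact forms. We do not treat orbifolds or group actions.
\end{rem}

Let us review the related work. Symmetric powers were first studied by Bismut--Vasserot \cite{BV2}. Teßmer \cite{Te} extended Puchol's leading term for $L^p$ to the equivariant case. Köhler \cite{K1} gave explicit full expansions for the torsion of symmetric spaces and for the torsion forms of fibrations by projective lines. In \cite{K2} he computed all logarithmic terms in degree zero, also for orbifolds; see Hajli \cite{Ha} for projective spaces. For the real torsion forms of flat bundles, the leading term is due to Bismut--Ma--Zhang \cite{BMZ} and the full expansion to Q.~Ma \cite{QM}. Exponentially small remainders are known for the Bergman kernel, by Rouby--Sjöstrand--V\~u Ng\d{o}c \cite{RSV}, Deleporte \cite{De} and Charles \cite{Ch}. To our knowledge they had not been obtained for the torsion of a general manifold.

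The proof of Theorem \ref{thm_1} uses the rescaling of \cite{BV1,DLM,MM,Fi} and, as in \cite{BMZ,Pu,QM}, heat kernels with values in Toeplitz operators. We construct a parametrix in the classical way (cf.\ \cite[Chapter 2]{BGV}), but for all times at once. Its error grows subexponentially in time, so a crude large-time bound suffices to conclude.

The proof of Theorem \ref{thm_2} rests on a different idea. A Koszul complex gives a finite difference equation for $p\mapsto\TT_p$ whose right-hand side is controlled by Bergman kernels. We solve this equation by the Borel transform. Koszul relations between torsion classes of projective spaces were used for another purpose by Burgos--Freixas--Li\c{t}canu \cite{BFL}.

In Section 2 we recall the torsion forms and deduce Theorem \ref{thm_1} from two propositions on heat traces. These are proved in Section 3. In Section 4 we prove Theorem \ref{thm_2} and examine the projective line.

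\textbf{Notation.} We replace $B$ by a relatively compact open subset when needed, and we always take $p\geq p_0$ with $p_0$ large. The constants $c,C>0$ may change from line to line. By \emph{interpolation} we mean the inequality $\|f\|^2_{\CC^l(K)}\leq C\|f\|_{\CC^0(K')}\|f\|_{\CC^{2l}(K')}$, where $K'$ is a neighbourhood of the compact set $K$.

\section{Asymptotics of torsion forms, Theorem \ref{thm_1}}

In Section 2.1 we state the known properties of torsion forms that we use. In Section 2.2 we prove Theorem \ref{thm_1}, postponing two propositions to Section 3.

\subsection{Holomorphic analytic torsion forms}\label{sec_def}

Let $(F,h^F)$ be a holomorphic Hermitian bundle on $X$ with no higher cohomology on the fibres. Put $V=\Lambda^\bullet(T^{*(0,1)}\pi)$ and $\Lambda=\Lambda^\bullet(T^*_{\mathbb C}B)$. Let $e_1,\dots,e_{2n}$ be an orthonormal frame of $T_{\mathbb R}\pi$. Let $f_\alpha$ be the $\Theta$-horizontal lift of a frame of $T_{\mathbb R}B$, with dual frame $f^\alpha$. For a $2$-form $R$ on $X$, set
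\[
{}^cR=\tfrac14\sum c(e_i)c(e_j)R(e_i,e_j)+\tfrac1{\sqrt2}\sum c(e_i)f^\alpha R(e_i,f_\alpha)+\tfrac12\sum f^\alpha f^\beta R(f_\alpha,f_\beta),
\]
where $c(\cdot)$ is the Clifford action on $V$. Let $\mathbb B$ be the Bismut superconnection of $(\pi,\Theta,F)$. By the Lichnerowicz formula \cite[Theorem 3.9.3]{Bi}, in the normalization of \cite{Pu},
\begin{equation}\label{eq_lich}
\mathbb B^2=\tfrac12\Delta+{}^cR^F+\textstyle\sum_ib_i\nabla_{e_i}+b_0 .
\end{equation}
Here $\Delta$ is the fibrewise Bochner Laplacian on $V\otimes F$, and $b_0,b_i$ are sections of $\Lambda\otimes\End(V)$ which do not depend on $F$. The part of $\mathbb B^2$ of degree zero in $\Lambda$ is the Kodaira Laplacian $\Box^F$.

Let $N_1$ be Bismut's number operator. It is the sum of the grading operator of $V$ and a constant multiple of the horizontal part of $\Theta$. Define even forms $\eta(u),\gamma(u)$ on $B$, for $u>0$, by
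\[
\eta(u)^{[k]}=(2\pi\sqrt{-1}u)^{-k}\,\Trs\big[e^{-u\mathbb B^2}\big]^{[k]},\qquad
\gamma(u)^{[k]}=(2\pi\sqrt{-1}u)^{-k}\,\Trs\big[N_1e^{-u\mathbb B^2}\big]^{[k]} .
\]
They are real sums of $(k,k)$-forms. By \cite[Theorem 4.5.2 and \S4.10]{Bi} (see also \cite{Pu}),
\begin{gather}
u\,\partial_u\eta(u)=-\ddc\gamma(u),\label{eq_dt}\\
\eta(u)=\ch(\pi_*F,h^{L^2})+O(u^{-1/2}),\qquad\gamma(u)=O(u^{-1/2})\qquad\text{as }u\to\infty.\label{eq_inf}
\end{gather}
As $u\to0$, both forms have expansions in powers of $u$. We denote the constant terms by $\eta_0(F)$ and $\gamma_0(F)$. These are heat coefficients of (\ref{eq_lich}), so they have the following property.
\begin{itemize}
\item[(L)] $\eta_0(F)$ and $\gamma_0(F)$ are fibre integrals of finite linear combinations of traces of products of $R^F$ and its covariant derivatives. The coefficients are smooth and independent of $F$.
\end{itemize}
If $d\Theta=0$, then by \cite[II, Theorem 2.16]{BGS} and \cite{BK},
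\begin{equation}\label{eq_kah}
\eta_0(F)=\int_{X/B}\Td(T\pi)\ch(F),\qquad\gamma_0(F)\equiv\int_{X/B}(n\Td-\Td')(T\pi)\ch(F).
\end{equation}

\begin{defn}
The analytic torsion form is $\TT(\Theta,h^F)=\zeta'(0)$, where
\[
\zeta(s)=-\frac1{\Gamma(s)}\Big(\int_0^{u_0}+\int_{u_0}^\infty\Big)\gamma(u)u^{s-1}du .
\]
Each integral is continued meromorphically to $s=0$. The sum does not depend on $u_0>0$.
\end{defn}

From (\ref{eq_dt}) and (\ref{eq_inf}) we get
\begin{equation}\label{eq_tr}
\ddc\TT(\Theta,h^F)=\ch(\pi_*F,h^{L^2})-\eta_0(F).
\end{equation}
The torsion form is additive for orthogonal sums and commutes with restriction to submanifolds of $B$. If $\mathcal V$ is a holomorphic Hermitian bundle on $B$, tensoring $F$ by $\pi^*\mathcal V$ adds the commuting term $R^{\mathcal V}$ to (\ref{eq_lich}). Hence
\begin{equation}\label{eq_projf}
\TT(\Theta,h^{\pi^*\mathcal V\otimes F})=\ch(\mathcal V,h^{\mathcal V})\,\TT(\Theta,h^F).
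\end{equation}
We also use the Poincaré--Lelong formula: for a smooth form $\tau$ on $B\times\proj^1$,
\begin{equation}\label{eq_pl}
\tau|_{B\times\{0\}}-\tau|_{B\times\{\infty\}}\equiv\int_{\proj^1}\log|z|^2\,\ddc\tau .
\end{equation}

\subsection{From heat traces to the torsion}

Let $\mathbb B_p$, $\gamma_p$, $\zeta_p$ be the above objects for $F=F_p$. Set
\[
\HH_p=\mathbb B_p^2/p,\qquad f_p(u)=(2\pi\sqrt{-1})^{-k}\,\Trs\big[N_1e^{-u\HH_p}\big]^{[k]},
\]
so that
\begin{equation}\label{eq_resc}
\gamma_p(u/p)^{[k]}=p^ku^{-k}f_p(u).
\end{equation}
Let $\mathscr F$ be the Fréchet space of smooth families $f(u)$, $u>0$, of forms on $B$ with two properties:
\begin{itemize}
\item $v^{2n}f(v^2)$ is smooth on $[0,1]\times B$;
\item $\sup_{u\geq1}e^{-\delta u}\|\partial_u^jf(u)\|_{\CC^l(U)}<\infty$ for all $\delta>0$, $j,l\in\nat$ and $U\Subset B$.
\end{itemize}

\begin{prop}\label{prop_exp}
There are $a_i\in\mathscr F$ such that $p^{-n-m}f_p\sim\sum_{i\geq0}p^{-i}a_i$ in $\mathscr F$. Each $a_i(u)$ is the integral over the fibres of $\pi\circ q$ of a density which depends only on a finite jet of the data.
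\end{prop}

\begin{prop}\label{prop_dec}
For any $l$ and $U\Subset B$ there are $c,C>0$ such that $\|\partial_u^kf_p(u)\|_{\CC^l(U)}\leq Cp^Ce^{-cu}$ for $u\geq1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_1}]
Fix a norm $\|\cdot\|=\|\cdot\|_{\CC^l(U)}$. Put $g_p=p^{-n-m}\partial_u^kf_p$ and $h_i=\partial_u^ka_i$.

We first show by induction that each $h_i$ decays exponentially as $u\to\infty$. Suppose that $h_0,\dots,h_{i-1}$ do. The two propositions give, for $u\geq1$ and any $\delta>0$,
\[
\|h_i(u)\|\leq Cp^Ce^{-cu}+C_\delta\,p^{-1}e^{\delta u},
\]
with $c,C$ independent of $\delta$. The choice $\delta<c/(2C)$ and $p=p_0\lceil e^{2\delta u}\rceil$ proves the claim for $h_i$.

It follows that for $u\geq1$ the remainder $g_p-\sum_{i<J}p^{-i}h_i$ is bounded both by $C_\delta p^{-J}e^{\delta u}$ and by $Cp^Ce^{-cu}$. Let $\lambda=(C+J)/c$ and $\delta=1/\lambda$. We use the first bound for $u\leq\lambda\log p$ and the second for $u\geq\lambda\log p$, and obtain
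\begin{equation}\label{eq_L1}
\int_1^\infty\Big\|g_p(u)-\sum_{i<J}p^{-i}h_i(u)\Big\|du=O(p^{1-J})\qquad\text{for every }J.
\end{equation}

For $g=g_p$ or $g=h_i$, define
\[
Z[g](s)=\frac1{(1-s)\cdots(k-s)\,\Gamma(s)}\int_0^\infty g(u)u^{s-1}du .
\]
By Taylor's formula in $v=\sqrt u$, the contribution of $\int_0^1$ to $Z[\partial_u^kf]$ is holomorphic at $0$, and its value and derivative there are continuous in $f\in\mathscr F$. The contribution of $\int_1^\infty$ to $Z[g]$ vanishes at $0$ and has derivative $\frac1{k!}\int_1^\infty g\,\frac{du}u$. So Proposition \ref{prop_exp} and (\ref{eq_L1}) give $Z[g_p](0)\sim\sum p^{-i}\alpha_i$ and $-Z[g_p]'(0)\sim\sum p^{-i}\beta_i$, where
\begin{equation}\label{eq_coef}
\alpha_i=Z[\partial_u^ka_i](0),\qquad\beta_i=-Z[\partial_u^ka_i]'(0).
\end{equation}
Now insert (\ref{eq_resc}) in the definition of $\zeta_p$ and integrate by parts $k$ times. The boundary terms at the splitting point cancel, and we find $\zeta_p(s)^{[k]}=-p^{d-s}Z[g_p](s)$. Therefore
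\[
\TT_p^{[k]}=p^d\big(Z[g_p](0)\log p-Z[g_p]'(0)\big),
\]
which proves (\ref{eq_main}).

\textbf{It remains to identify the logarithmic terms.} The value $k!\,Z[g_p](0)$ is the constant term of $g_p$ at $u=0$. By (\ref{eq_resc}),
\begin{equation}\label{eq_g0}
\gamma_0(F_p)^{[k]}=p^dZ[g_p](0)\sim\textstyle\sum_i\alpha_ip^{d-i}.
\end{equation}
If $Y=X$, then $R^{F_p}=pR^L+R^E$, so $\gamma_0(F_p)$ is a polynomial in $p$ by (L). Hence $\alpha_i=0$ for $i>d$.

In general, the constant term of (\ref{eq_dt}) gives $\dbar\partial\gamma_0=0$. The form $\Theta'=\int_{Y/X}\omega^{m+1}$ is closed and positive along the fibres of $\pi$. Equip $X\times\proj^1\to B\times\proj^1$ with the form $(\Theta+|z|^2\Theta')/(1+|z|^2)$, and apply (\ref{eq_pl}) to its form $\gamma_0$. This shows that $\gamma_0(F_p)$ is unchanged up to $\equiv$ when $\Theta$ is replaced by $\Theta'$, so the second formula of (\ref{eq_kah}) applies. By (\ref{eq_kah}) and (\ref{eq_tr}) for $(q,\omega)$, the form $\ch(F_p)$ differs from $\int_{Y/X}\Td(Tq)\ch(E)e^{p\omega}$ by a $\dbar\partial$-exact form. Thus $\gamma_0(F_p)^{[k]}$ is equivalent to the right-hand side of (\ref{eq_log}), which is a polynomial in $p$. We conclude by comparing coefficients in (\ref{eq_g0}).
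\end{proof}

\section{Heat kernel of the rescaled superconnection}

In Section 3.1 we recall the Toeplitz calculus and rescale $\HH_p$. In Section 3.2 we construct a parametrix for all times. In Section 3.3 we prove Propositions \ref{prop_exp} and \ref{prop_dec}.

\subsection{Toeplitz operators and rescaling}

For $f\in\CC^\infty(Y,\End E)$, let $\Tp(f)\in\CC^\infty(X,\End F_p)$ be multiplication by $f$ followed by the Bergman projection along the fibres of $q$. A sequence $S_p$ of sections of $\End F_p$, possibly tensored by a fixed bundle, is \emph{Toeplitz} with symbol $\sum p^{-r}s_r$ if the following holds. For every $J$, the section $S_p-\sum_{r<J}p^{-r}\Tp(s_r)$ and each of its covariant derivatives are $O(p^{-J})$ in operator norm, locally uniformly on $X$.

\begin{thm}[{\cite[Chapters 4, 7]{MM}, \cite{MZ}; for (d), \cite{BV1,Pu}}]\label{thm_toep}
Let $f,g\in\CC^\infty(Y,\End E)$.
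\begin{itemize}
\item[(a)] $\Tp(f)\Tp(g)$ and $\nabla^{F_p}\Tp(f)$ are Toeplitz. The first has symbol $fg+\sum_{r\geq1}p^{-r}C_r(f,g)$, where the $C_r$ are bidifferential operators.
\item[(b)] $\rho_p:=p^{-1}R^{F_p}$ is Toeplitz. Its leading symbol is the scalar $\rho=R^L(\cdot^H,\cdot^H)$, where $\cdot^H$ is the lift from $X$ to $Y$ which is $\omega$-orthogonal to $Tq$.
\item[(c)] There are smooth sections $\mathsf b_r$ of $\End E$ such that $p^{-m}\Tr\,\Tp(f)\sim\sum p^{-r}\int_{Y/X}\Tr[f\mathsf b_r]\,\omega^m$ in $\CC^\infty(X)$.
\item[(d)] $\mathrm{Spec}(\Box^{F_p})\subset\{0\}\cup[cp,\infty[$, and the kernel lies in degree zero.
\end{itemize}
The symbols in (a), (b) and the sections $\mathsf b_r$ depend only on finite jets of the data.
\end{thm}

If $Y=X$, then $\Tp(f)=f$ and (a)--(c) are trivial. In general, each derivative of the sequences involved is $O(p^C)$, so the estimates with derivatives follow from the $\CC^0$-estimates by interpolation. By the Banach--Steinhaus theorem, each estimate involves only finitely many derivatives of $f$ and $g$.

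The rank of $F_p$ is $O(p^m)$, and the covariant derivatives of $R^{F_p}$ are $O(p)$. Hence, in unitary frames obtained by radial parallel transport, each derivative of the connection form is $O(p^C)$. Consequently:
\begin{itemize}
\item[(P)] The Sobolev inequalities, the elliptic estimates for $\HH_p$, and the bound of the trace norm of an operator by a $\CC^l$-norm of its kernel all hold with constants $O(p^C)$.
\end{itemize}

Let $t=p^{-1/2}$, and let $4\epsilon$ be smaller than the injectivity radii of the fibres of $\pi$. For $y\in X$ we parametrize the fibre near $y$ by $\exp_y(tZ)$, $Z\in T_{\mathbb R,y}\pi$, and trivialize $V\otimes F_p$ by parallel transport along rays. Then $\HH_p$ becomes
\begin{equation}\label{eq_Lt}
\mathcal L_t=-\tfrac12g^{ij}(tZ)\big(\nabla_{t,i}\nabla_{t,j}-t\Gamma_{ij}^h(tZ)\nabla_{t,h}\big)+{}^c\rho_p(tZ)+t\,b^i(tZ)\nabla_{t,i}+t^2b_0(tZ).
\end{equation}
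Repeated indices are summed, and $g^{ij}$, $\Gamma^h_{ij}$, $b^i$ are the inverse metric, the Christoffel symbols and the first order coefficients of (\ref{eq_lich}) in normal coordinates. If $\Gamma^V$ is the connection form of $V$, then
\[
\nabla_{t,i}=\partial_i+t\Gamma_i^V(tZ)+\int_0^1s\,\rho_p(stZ)(Z,\partial_i)\,ds .
\]
Fix a smooth function $\chi$ equal to $1$ on $[0,\epsilon]$ and to $0$ on $[2\epsilon,\infty[$. Put
\[
D=\partial_u-\tfrac12\textstyle\sum_i\partial_i^2,\qquad\PP_t=\chi(t|Z|/2)\big(\mathcal L_t+\tfrac12\sum_i\partial_i^2\big).
\]
Then $\partial_u+\mathcal L_t=D+\PP_t$ for $t|Z|\leq2\epsilon$.

\begin{defn}
For $\mu\in\mathbb Z$, let $\GG_\mu$ be the Fréchet space of smooth functions $\kappa(u,w,Z)\in\Lambda\otimes\End(V\otimes E)_w$, where $u>0$, $w\in Y$, $Z\in T_{\mathbb R,q(w)}\pi$, such that, locally uniformly in $w$:
\begin{itemize}
\item[(i)] $\hat\kappa(v,w,Z):=v^{2n-\mu}\kappa(v^2,w,vZ)$ is a Schwartz function of $Z$ which depends smoothly on $(v,w)\in[0,1]\times Y$;
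\item[(ii)] for $u\geq1$, the Schwartz seminorms of every derivative of $\kappa$ in $(u,w)$ are $O(e^{\delta u})$ for all $\delta>0$.
\end{itemize}
We define $\GG_\mu^p$ in the same way, with $y\in X$ in place of $w$ and $F_p$ in place of $E$, using operator norms and covariant derivatives. A sequence $\kappa^p\in\GG^p_\mu$ is $O(p^{-\infty})$ if each of its seminorms is.
\end{defn}

We have $\GG_{\mu+1}\subset\GG_\mu$. The operators $Z_i$, $\partial_i$, $\partial_u$ change $\mu$ by $1$, $-1$, $-2$. Multiplication by a function of $(w,Z)$ whose derivatives grow polynomially in $Z$ preserves $\GG_\mu$. The same holds for $\GG^p_\mu$. By Theorem \ref{thm_toep}(a), the maps $\Tp:\GG_\mu\to\GG_\mu^p$ are bounded uniformly in $p$.

\begin{lem}\label{lem_P}
The maps $\PP_t:\GG^p_\mu\to\GG^p_{\mu-1}$ are bounded uniformly in $p$. There are differential operators $\PP^{(j)}:\GG_\mu\to\GG_{\mu-1}$ in $(w,Z)$, polynomial in $Z$ and of parity $(-1)^j$ in $Z$, such that
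\[
\PP_t\Tp(\kappa)\sim\textstyle\sum_{j\geq0}t^j\,\Tp(\PP^{(j)}\kappa)\quad\text{in }\GG^p_{\mu-1},
\]
uniformly for $\kappa$ in bounded subsets of $\GG_\mu$. Moreover $D+\PP^{(0)}=\partial_u+\mathcal O$, where
\[
\mathcal O=-\tfrac12\textstyle\sum_i\big(\partial_i+\tfrac12\rho_w(Z,e_i)\big)^2+{}^c\rho_w .
\]
\end{lem}

\begin{proof}
Taylor's formula along rays gives
\[
\rho_p(tZ)=\sum_{j<J}\frac{t^j}{j!}(\nabla^j\rho_p)_y(Z,\dots,Z)+O(t^J|Z|^J),
\]
and each $\nabla^j\rho_p$ is Toeplitz. The derivatives in $(y,Z)$ of order at most $2l$ of the remainder are $O(p^C(1+|Z|)^J)$, with $C$ independent of $J$. We interpolate on unit balls and then increase $J$. This shows that the expansion holds with all derivatives, with errors of polynomial growth in $Z$. The other ingredients of (\ref{eq_Lt}) are fixed smooth functions of $tZ$.

The second order coefficients of $\PP_t$ are scalar and vanish at $Z=0$, so each term of $\PP_t$ lowers $\mu$ by at most one. Expanding the products by Theorem \ref{thm_toep}(a) gives the operators $\PP^{(j)}$. The parity statement holds because (\ref{eq_Lt}) is invariant under $(t,Z)\mapsto(-t,-Z)$ and Toeplitz expansions contain only even powers of $t$. The formula for $\mathcal O$ follows from Theorem \ref{thm_toep}(b).
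\end{proof}

\subsection{A parametrix for all times}

Define a symmetric endomorphism $Q$ of $T_{\mathbb R}\pi$, depending on $w$, by $\langle QZ,Z'\rangle=\sqrt{-1}\rho_w(Z,\mathbf jZ')$, where $\mathbf j$ is the complex structure. It is positive by our assumption on $\omega$. Put $W={}^c\rho_w+\frac14\Tr\,Q$. By Mehler's formula (cf.\ \cite[Appendix E]{MM}), the kernel of $e^{-u\mathcal O}$ is $\kappa_0(u,w,Z-Z')e^{\rho_w(Z,Z')/2}$, where
\begin{equation}\label{eq_meh}
\kappa_0(u,w,Z)={\det}^{1/2}\Big(\frac Q{2\pi(1-e^{-uQ})}\Big)\exp\Big(-\tfrac14\big\langle Q\coth(uQ/2)Z,Z\big\rangle\Big)e^{-uW}.
\end{equation}
The factor $e^{\rho_w(Z,Z')/2}$ has modulus one.

In a unitary frame $\mathsf w_j$ of $T\pi$ which diagonalizes $Q$, with eigenvalues $\lambda_j$, the part of $W$ of degree zero in $\Lambda$ is $\sum\lambda_j\overline{\mathsf w}^j\wedge i_{\overline{\mathsf w}_j}\geq0$. The Volterra series of $e^{-uW}$ with respect to the part of positive degree is finite. So $e^{-uW}$ and its derivatives grow at most polynomially in $u$. Hence $\kappa_0\in\GG_0$.

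\begin{lem}\label{lem_J}
Let $\mu\geq1$. The operator $(\JJ r)(u)=\int_0^ue^{-(u-u')\mathcal O}r(u')\,du'$ maps $\GG_{\mu-2}$ continuously to $\GG_\mu$. The operator $\JJ_0$, defined in the same way with $-\frac12\sum\partial_i^2$ in place of $\mathcal O$, maps $\GG^p_{\mu-2}$ to $\GG^p_\mu$ with bounds independent of $p$.
\end{lem}

\begin{proof}
For an imaginary $2$-form $R$, write
\[
(f*_Rg)(Z)=\int f(Z-Z')e^{R(Z,Z')/2}g(Z')\,dZ'=\int f(Z')e^{-R(Z,Z')/2}g(Z-Z')\,dZ' .
\]
These formulas bound each Schwartz seminorm of $f*_Rg$, and of its derivatives in $R$, by a Schwartz seminorm of either factor times a polynomially weighted $L^1$-norm of the other.

Put $[f]_\sigma=\sigma^{-n}f(\cdot/\sqrt\sigma)$. The substitution $u=v^2$, $u'=\sigma v^2$ gives
\[
\widehat{\JJ r}(v)=\int_0^1\sigma^{\mu/2-1}\big[\hat\kappa_0(v\sqrt{1-\sigma})\big]_{1-\sigma}*_{v^2\rho}\big[\hat r(v\sqrt\sigma)\big]_\sigma\,d\sigma ,
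\]
where the hats refer to $\GG_\mu$, $\GG_0$ and $\GG_{\mu-2}$ respectively. Both factors, with their derivatives in $(v,w)$, are bounded in weighted $L^1$. The first is bounded in the Schwartz space for $\sigma\leq1/2$, and the second for $\sigma\geq1/2$. Since $\sigma^{\mu/2-1}$ is integrable, condition (i) follows.

For $u\geq1$, one of $u'$ and $u-u'$ is at least $1/2$. The corresponding factor has Schwartz seminorms $O(e^{\delta u})$. The other has weighted $L^1$-norms $O((1+u'^{-1/2})e^{\delta u})$. This gives (ii) for the derivatives in $w$. For the derivatives in $u$ we use $\partial_u\JJ r=r-\mathcal O\JJ r$.

The Euclidean heat kernel is scalar and satisfies (i), (ii) with $\mu=0$. So the same proof applies to $\JJ_0$.
\end{proof}

For $j\geq1$, define recursively
\[
\kappa_j=-\JJ\textstyle\sum_{i=1}^j\PP^{(i)}\kappa_{j-i}\in\GG_1 .
\]
Each $\kappa_j$ depends only on a finite jet of the data and has parity $(-1)^j$ in $Z$. By Borel's lemma in the Fréchet space $\GG_1$, there is a family $\kappa(t)$ with $\kappa(t)-\kappa_0\sim\sum_{j\geq1}t^j\kappa_j$ in $\GG_1$. By Lemma \ref{lem_P} and the recursion,
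\[
r_p:=(D+\PP_t)\Tp(\kappa(t))=O(p^{-\infty})\quad\text{in }\GG^p_{-1}.
\]

Next we make the error vanish to high order at $u=0$. For $J\in\nat$, put
\[
\kappa^{p,J}=\Tp(\kappa(t))-\JJ_0\textstyle\sum_{j<J}(-\PP_t\JJ_0)^jr_p .
\]
Since $D\JJ_0=\mathrm{Id}$, Lemmas \ref{lem_P} and \ref{lem_J} give
\begin{equation}\label{eq_corr}
\begin{aligned}
\kappa^{p,J}-\Tp(\kappa(t))&=O(p^{-\infty})&&\text{in }\GG^p_1,\\
(D+\PP_t)\kappa^{p,J}=(-\PP_t\JJ_0)^Jr_p&=O(p^{-\infty})&&\text{in }\GG^p_{J-1}.
\end{aligned}
\end{equation}
Let $K_u$ be the fibrewise operator with kernel
\[
K_u(\exp_y(tZ),y)=p^n\chi(t|Z|)\,\kappa^{p,J}(u,y,Z),
\]
and let $R_u=(\partial_u+\HH_p)K_u$.

\begin{lem}\label{lem_R}
For fixed $p$, $K_u\to\mathrm{Id}$ strongly in $L^2$ as $u\to0$. Given $l$, if $J$ is large enough, then for all $j\leq l$, $\nu\in\nat$ and $\delta>0$ the kernel of $R_u$ satisfies
\[
\|\partial_u^jR_u\|_{\CC^l}\leq C_{\nu,\delta}\,p^{-\nu}u^le^{\delta u},\qquad u>0,
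\]
on compact subsets of $X\times_BX$.
\end{lem}

\begin{proof}
Modulo $\GG_1^p$, $\kappa^{p,J}$ is the Euclidean heat kernel. Elements of $\GG^p_1$ are dominated by functions of $Z$ with $L^1$-norm $O(\sqrt u)$. This proves the first claim.

The coefficients of $[\mathcal L_t,\chi(t|Z|)]$ vanish for $t|Z|\leq\epsilon$, so any power of $t^2|Z|^2$ can be factored out of them. Hence $[\mathcal L_t,\chi(t|Z|)]\kappa^{p,J}$ is $O(p^{-\infty})$ in every $\GG^p_\mu$. By (\ref{eq_corr}), $R_u$ is therefore $O(p^{-\infty})$ in $\GG^p_{J-1}$ in the rescaled variables. Returning to the original variables costs a fixed power of $p$. For $u\leq1$, a derivative of order at most $2l$ of an element of $\GG^p_{J-1}$ is $O(u^{(J-1)/2-n-2l})$. The second claim follows.
\end{proof}

\subsection{Proof of Propositions \ref{prop_exp} and \ref{prop_dec}}

Write $\HH_p=H_p+V_p$, where $H_p=\Box^{F_p}/p\geq0$ and $V_p$ has positive degree in $\Lambda$. Since $\rho_p$ is bounded, (\ref{eq_lich}) gives $p^{-1}\|\nabla s\|^2\leq C\langle(1+H_p)s,s\rangle$, and then
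\begin{equation}\label{eq_V}
\|V_p(1+H_p)^{-1/2}\|\leq C .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_exp}]
By (\ref{eq_V}), $\|V_pe^{-uH_p}\|\leq C(1+u^{-1/2})$. The Volterra series of $e^{-u\HH_p}$ with respect to $V_p$ is finite, so $\|e^{-u\HH_p}\|\leq C(1+u)^C$ on $L^2$. This operator commutes with $\HH_p$. By (P), its norm on each Sobolev space of even order is therefore $O(p^C(1+u)^C)$.

Let $\partial_b$ denote the commutator with a horizontal covariant derivative. Then $\partial_b\HH_p$ is a fibrewise operator of order two, whose coefficients and their derivatives are $O(p^C)$. We have
\[
\partial_be^{-u\HH_p}=-\int_0^ue^{-(u-u')\HH_p}(\partial_b\HH_p)e^{-u'\HH_p}du' .
\]
By iteration, a horizontal derivative of order $j$ of $e^{-u\HH_p}$ maps the Sobolev space of order $2j$ to $L^2$ with norm $O(p^C(1+u)^C)$.

By Duhamel's formula and Lemma \ref{lem_R}, for $j\leq l$,
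\begin{equation}\label{eq_duh}
\partial_u^j\big(K_u-e^{-u\HH_p}\big)=\int_0^ue^{-u'\HH_p}(\partial_u^jR)_{u-u'}\,du' .
\end{equation}
Fix a seminorm of $\mathscr F$, and take $l$, and then $J$, large. By the preceding bounds, (P) and Lemma \ref{lem_R}, this seminorm of $\Trs[N_1(K_u-e^{-u\HH_p})]$ is $O(p^{-\infty})$. Together with (\ref{eq_corr}), this gives
\[
\Trs\big[N_1e^{-u\HH_p}\big]\sim p^n\sum_{j\geq0}t^j\int_{X/B}\Trs\big[N_1\Tp(\kappa_j(u,\cdot,0))\big]\frac{\Theta^n}{n!}\quad\text{in }\mathscr F.
\]
The terms with $j$ odd vanish by parity. We conclude by Theorem \ref{thm_toep}(c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_dec}]
By Theorem \ref{thm_toep}(d), $\mathrm{Spec}(H_p)\subset\{0\}\cup[2c,\infty[$ for some $c>0$. The series
\[
(\lambda-\HH_p)^{-1}=\textstyle\sum_j(\lambda-H_p)^{-1}\big(V_p(\lambda-H_p)^{-1}\big)^j
\]
is finite. So $0$ is a pole of the resolvent, and the rest of the spectrum lies in $[2c,\infty[$. By (\ref{eq_V}), the resolvent is bounded uniformly in $p$ on the contour $\Gamma=\{c+(1\pm\sqrt{-1})r:r\geq0\}$.

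For $u\geq1$, write $e^{-u\HH_p}=e^{-\HH_p/2}e^{-(u-1/2)\HH_p}$. The second factor is the residue at $0$ of $e^{-(u-1/2)\lambda}(\lambda-\HH_p)^{-1}$ plus a Cauchy integral over $\Gamma$. The residue contributes to $f_p(u)$ a polynomial in $u$. By (\ref{eq_duh}) and (P), the trace norm of $e^{-\HH_p/2}$ is $O(p^C)$. Hence the contribution of $\Gamma$ and each of its derivatives in $u$ are $O(p^Ce^{-cu})$.

For fixed $p$, (\ref{eq_inf}) and (\ref{eq_resc}) show that $u^{-k}f_p(u)\to0$ as $u\to\infty$. So the polynomial is annihilated by $\partial_u^k$. This proves the case $l=0$. By Proposition \ref{prop_exp}, the $\CC^{2l}$-norm of $\partial_u^kf_p(u)$ is $O(p^{n+m}e^{cu/2})$, and the general case follows by interpolation.
\end{proof}

\section{Real analytic metrics, Theorem \ref{thm_2}}

In Section 4.1 we solve difference equations in a class of Gevrey sequences. In Section 4.2 we show that curvatures of direct images give such sequences. In Section 4.3 we derive the difference equation for $\TT_p$ and prove Theorem \ref{thm_2}. In Section 4.4 we compare our results with known formulas.

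\subsection{Gevrey sequences and difference equations}

Let $\mathfrak B$ be a complex Banach space.

\begin{defn}
A sequence $(x_p)_{p\geq p_0}$ in $\mathfrak B$ is Gevrey if there are $e\in\mathbb Z$, $x^{(i)}\in\mathfrak B$ and $C>0$ such that
\[
\big\|x_p-\textstyle\sum_{i<J}x^{(i)}p^{e-i}\big\|\leq C^{J+1}J!\,p^{e-J}\qquad\text{for all }J\in\nat,\ p\geq p_0 .
\]
We denote the space of Gevrey sequences by $\Gev$, and we put $\Gev_{\log}=\Gev+\mathfrak B[p]\log p$.
\end{defn}

Shifting $e$ only changes $C$, as long as no nonzero term is lost. Letting $p\to\infty$ gives $\|x^{(i)}\|\leq C^{i+1}i!$. Taking $J=\lfloor\varepsilon p\rfloor+1$ with $\varepsilon$ small gives
\begin{equation}\label{eq_trunc}
x_p=\textstyle\sum_{i\leq\varepsilon p}x^{(i)}p^{e-i}+O(e^{-cp}).
\end{equation}
Conversely, (\ref{eq_trunc}) with $\|x^{(i)}\|\leq C^{i+1}i!$ and $C\varepsilon\leq1/2$ implies that $x_p$ is Gevrey. Indeed, $e^{-cp}\leq J!(cp)^{-J}$, the numbers $C^ii!\,p^{-i}$ decrease geometrically for $i\leq\varepsilon p$, and $i!\,p^{-i}\leq\varepsilon^{i-J}J!\,p^{-J}$ for $\varepsilon p<i<J$.

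\begin{lem}\label{lem_diff}
Let $I\subset\nat$ be an infinite arithmetic progression with step $\nu$. If $x_p-x_{p-\nu}$ agrees for large $p\in I$ with an element of $\Gev_{\log}$, then so does $x_p$.
\end{lem}

\begin{proof}
For a germ $\varphi$ at $0$ of a $\mathfrak B$-valued meromorphic function, consider the Hadamard finite part
\[
(\mathsf L\varphi)(p)=\mathrm{f.p.}\int_0^\varepsilon e^{-p\xi}\varphi(\xi)\,d\xi ,
\]
with $\varepsilon>0$ small. We claim that $\Gev_{\log}$ consists exactly of the sequences
\begin{equation}\label{eq_borel}
(\mathsf L\varphi)(p)+P(p)+r_p,\qquad P\in\mathfrak B[p],\quad r_p=O(e^{-cp}).
\end{equation}

Suppose first that $\varphi=\sum\varphi_i\xi^i$ is holomorphic and bounded by $C$ for $|\xi|\leq2\varepsilon$. Its Taylor remainder of order $J$ on $[0,\varepsilon]$, and its Taylor polynomial of degree $J-1$ on $[\varepsilon,\infty[$, are both bounded by $2C(\xi/\varepsilon)^J$. Hence
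\[
\big\|\mathsf L\varphi-\textstyle\sum_{i<J}i!\,\varphi_ip^{-i-1}\big\|\leq2C\varepsilon^{-J}J!\,p^{-J-1}.
\]
So $\mathsf L\varphi\in\Gev$, and every series in negative powers of $p$ with factorially bounded coefficients arises from such a $\varphi$. By (\ref{eq_trunc}), two Gevrey sequences with the same coefficients differ by $O(e^{-cp})$. For the polar part we have
\[
\mathsf L(\xi^{-j-1})=\frac{(-p)^j}{j!}\Big(\frac{\Gamma'(j+1)}{\Gamma(j+1)}-\log p\Big)+O(e^{-\varepsilon p}).
\]
The claim follows.

Now write $x_p-x_{p-\nu}$ in the form (\ref{eq_borel}), and choose a polynomial $P_1$ with $P_1(p)-P_1(p-\nu)=P(p)$. The sequence
\[
x'_p=\mathsf L\Big(\frac{\varphi}{1-e^{\nu\xi}}\Big)(p)+P_1(p)-\sum_{j\geq1}r_{p+j\nu}
\]
is again of the form (\ref{eq_borel}), and it has the same differences as $x_p$ on $I$. So $x_p-x'_p$ is constant for large $p\in I$.
\end{proof}

\subsection{Curvature of direct images}

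In this section $f:Y\to S$ is any proper holomorphic submersion, with fibres of dimension $r$. The line bundle $L$ is positive along the fibres, and $\mathcal E$ is a holomorphic vector bundle on $Y$. Both carry real analytic metrics. We equip $f_*(L^p\otimes\mathcal E)$ with the $L^2$-metric defined by $\omega=c_1(L,h^L)$.

\begin{prop}\label{prop_curv}
Fix holomorphic coordinates on $S$ near a compact set $K$. The trace of any product of components of the curvature of $f_*(L^p\otimes\mathcal E)$ and of their covariant derivatives is a Gevrey sequence in $\CC^l(K)$, for every $l$.
\end{prop}

We need the description of the Bergman kernel in \cite{RSV,De,Ch}, with a vector bundle and with parameters. We include a proof. It follows the method of Charles \cite{Ch} and uses the change of variables of \cite{BBS}. Everything is local on $S$.

Let $e^{-\phi}$ be the squared norm of a local holomorphic frame $\mathsf e$ of $L$. Let $\psi(x,\bar y)$ be the fibrewise holomorphic extension of $\phi$, so that $\psi(x,\bar x)=\phi(x)$. The section $\Psi(x,y)=e^{\psi(x,\bar y)}\mathsf e(x)\otimes\overline{\mathsf e(y)}$ of $L\boxtimes\overline L$ is well defined near the diagonal of $Y\times_SY$, and $|\Psi(x,y)|\leq e^{-c\,\mathrm{dist}(x,y)^2}$.

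An \emph{analytic symbol} is a formal series $a=\sum_{i\geq0}p^{e-i}a_i$ whose coefficients extend holomorphically, in local charts, to a complex neighbourhood independent of $i$, where $|a_i|\leq C^{i+1}i!$. We evaluate it by summing over $i\leq\varepsilon p$ with $\varepsilon$ small. Let $a$ be an analytic symbol with values in $\mathcal E\boxtimes\overline{\mathcal E}$, defined near the diagonal of $Y\times_SY$. We denote by $\Op(a)$ the operator with kernel $p^r\chi\Psi^pa$, where $\chi$ is now a cut-off function equal to $1$ near the diagonal.

We call a sequence of kernels on $Y\times_SY$ \emph{tempered} if each $\CC^l$-norm is $O(p^{C_l})$, and \emph{negligible} if each is $O(e^{-c_lp})$. A tempered sequence which is exponentially small in $\CC^0$ is negligible, by interpolation. The same holds if it is exponentially small in operator norm: testing a kernel $G$ on bump functions of radius $\delta$ gives $\|G\|_{\CC^0}\leq C\delta^{-2r}\|G\|+C\delta\|G\|_{\CC^1}$ in local unitary frames. Let $\mathscr A$ be the space of sequences of the form $\Op(a)$ plus a negligible sequence.

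We use the analytic stationary phase theorem \cite[Théorème 2.8, Remarque 2.10]{Sj} in the following form. Let $\Omega\subset\mathbb R^{2r}$ be a small closed ball centred at $0$. Let $\varphi(y,\lambda)$ be holomorphic near $\Omega\times\{\lambda_0\}$, with $\varphi(y,\lambda_0)=O(|y|^2)$ and $\mathrm{Re}\,\varphi(y,\lambda_0)\geq c|y|^2$ on $\Omega$. If $a$ is an analytic symbol, then for $\lambda$ near $\lambda_0$,
\begin{equation}\label{eq_sp}
p^r\int_\Omega e^{-p\varphi(y,\lambda)}a(y,\lambda)\,dy=e^{-p\varphi(y_\lambda,\lambda)}\,b(\lambda)+O(e^{-cp}).
\end{equation}
Here $y_\lambda$ is the complex critical point, and $b$ is an analytic symbol, given by the formal stationary phase series.

\begin{lem}\label{lem_alg}
The space $\mathscr A$ is stable under composition. It is also stable under multiplication of kernels by real analytic coefficients and under covariant differentiation of kernels along real analytic vector fields of $Y\times_SY$. The trace of an element of $\mathscr A$ is Gevrey in every $\CC^l(K)$.
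\end{lem}

\begin{proof}
The last two statements follow from Cauchy's estimates, from (\ref{eq_trunc}), and from $\nabla\Psi^p=p\,\vartheta\,\Psi^p$, where $\vartheta$ is a real analytic $1$-form.

Consider the kernel of $\Op(a)\Op(a')$ at $(x,z)$, which is an integral over a point $y$. It is tempered. Up to $O(e^{-cp})$, we may assume that $x,z$ are close to a given point and that $y$ lies in a small ball around this point. After we factor out $p^r\Psi^p(x,z)$, the integral has the form (\ref{eq_sp}) with
\begin{equation}\label{eq_phase}
\varphi=\psi(y,\bar y)-\psi(x,\bar y)-\psi(y,\bar z)+\psi(x,\bar z).
\end{equation}
The parameter $\lambda$ consists of the complexified coordinates of $x$, $z$ and the base point. The critical point is $(y,\bar y)=(x,\bar z)$, with critical value $0$. So (\ref{eq_sp}) gives an analytic symbol locally. These local symbols agree on overlaps, because $|\Psi|>e^{-c/2}$ near the diagonal. They define a symbol $a\star a'$ such that $\Op(a)\Op(a')-\Op(a\star a')$ is negligible.
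\end{proof}

\begin{lem}\label{lem_berg}
The fibrewise Bergman projection $P$ of $L^p\otimes\mathcal E$ belongs to $\mathscr A$.
\end{lem}

\begin{proof}
Let $\iota(x,\bar y)$ be the fibrewise holomorphic extension of the section of $\mathcal E\otimes\overline{\mathcal E}$ which corresponds to $\mathrm{Id}_{\mathcal E}$. We first solve the equation $\iota\star b=\iota$.

The phase (\ref{eq_phase}) vanishes for $y=x$ and for $\bar y=\bar z$, and $\partial\dbar\phi$ is invertible. So $\varphi=v\cdot\theta$ in holomorphic coordinates $(v,\theta)$ centred at the critical point, with $v=y-x$. If $b(x,\bar z)$ is holomorphic in $x$ and $\bar z$, the stationary phase series is therefore $\iota\star b=\sum_\ell p^{-\ell}D_\ell b$, where
\[
D_\ell b=\sum_{|\alpha|=\ell}\frac1{\alpha!}\partial_v^\alpha\partial_\theta^\alpha\big[G(x,\bar z,v,\theta)\,b(x+v,\bar z)\big]_{v=\theta=0}.
\]
The matrix $G$ is holomorphic, also in the complexified base variables. Since the volume form is $\omega^r/r!$, we have $D_0=\mathrm{Id}$ on the diagonal, and hence everywhere. Thus the equation has a unique formal solution $b=\sum p^{-i}b_i$ of this type, defined globally near the diagonal:
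\[
b_0=\iota,\qquad b_i=\sum_{\ell_1+\dots+\ell_j=i,\ \ell_h\geq1}(-1)^jD_{\ell_1}\cdots D_{\ell_j}\iota .
\]
Let $\|\cdot\|_s$ be the supremum norm over a polydisc of radius $s$ in $x$, with the other variables in a fixed small polydisc. Cauchy's estimates in $(v,\theta)$ give
\[
\|D_\ell b\|_s\leq(C\ell/\delta)^\ell\|b\|_{s+\delta}\qquad\text{for }\ell\geq1,\ s+\delta\leq2s_0,
\]
with $s_0$ small. We use this with $\delta=s_0\ell_h/i$ for the factor $D_{\ell_h}$. The sum has $2^{i-1}$ terms, so $\|b_i\|_{s_0}\leq(2Ci/s_0)^i\|\iota\|_{2s_0}$. Hence $b$ is an analytic symbol.

Put $P_0=\Op(\iota)$ and $P_1=\Op(b)$. Then $P_0P_1-P_0$ is negligible. So are $\dbar P_1$ and $\dbar P_0^*$, because $\dbar$ acts only on $\chi$. By the spectral gap, $(1-P)P_1$ and $P_0(1-P)$ are exponentially small in norm. Therefore
\begin{equation}\label{eq_P0}
\|P_0(PP_1-P)\|=O(e^{-cp}).
\end{equation}

We claim that $\|P_0s-s\|\leq Cp^{-1/2}\|s\|$ for holomorphic sections $s$. At a point $x$, choose centred coordinates and frames with $\phi=|z|^2+O(|z|^3)$, $\psi(0,\bar z)=0$ and $h^{\mathcal E}(0)=\mathrm{Id}$. Then
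\[
P_0s(0)=(p/\pi)^r\int\chi\,e^{-p\phi}(1+O(|z|))\,s\,dz .
\]
On the other hand, for a small fixed $\delta$, the mean value property gives
\[
(p/\pi)^r\int_{|z|<\delta}e^{-p|z|^2}s\,dz=(1+O(e^{-cp}))\,s(0).
\]
Up to exponentially small terms, $|P_0s-s|(x)$ is thus at most $Cp^r\int_{|z|<\delta}(|z|+p|z|^3)e^{-p|z|^2/4}|s|_h\,dz$. Schur's test proves the claim.

The range of $PP_1-P$ consists of holomorphic sections. So the claim and (\ref{eq_P0}) give $\|PP_1-P\|=O(e^{-cp})$, and hence $\|P_1-P\|=O(e^{-cp})$. Finally, $P$ is tempered. This follows from the spectral gap and elliptic estimates, by differentiating the resolvent integral for $P$ in the base variables. Thus $P_1-P$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_curv}]
Let $\nabla_i$ be covariant differentiation along the $\omega$-horizontal lift of the $i$-th real coordinate field of $S$. These lifts are real analytic. They preserve the fibrewise volume form, because $d\omega=0$. So $P\nabla_iP$ is unitary, and it is the Chern connection of $f_*(L^p\otimes\mathcal E)$. Its curvature is
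\[
P\big([\nabla_i,\nabla_j]+\big[[\nabla_i,P],[\nabla_j,P]\big]\big)P ,
\]
and the covariant derivative of an endomorphism $G=PGP$ is $P[\nabla_i,G]P$. The kernel of $[\nabla_i,G]$ is the horizontal derivative of the kernel of $G$. The operator $[\nabla_i,\nabla_j]$ is a fibrewise differential operator with real analytic coefficients which are polynomial in $p$. We conclude by Lemmas \ref{lem_alg} and \ref{lem_berg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_2}}

Fix $l$ and $U$. Let $\mathfrak B$ be the Hausdorff completion, for the seminorm $|\cdot|_{l,U}$, of the space of sums of $(j,j)$-forms which are smooth near $\overline U$. Multiplication by a closed form of this space is a bounded operator on $\mathfrak B$. For a holomorphic bundle $\mathcal E$ on $Y$ with a real analytic metric, put
\[
\TT_p(\mathcal E)=\TT(\Theta,h^{q_*(L^p\otimes\mathcal E)})\in\mathfrak B .
\]

\begin{lem}\label{lem_add}
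Modulo $\Gev$, the sequence $\TT_p(\mathcal E)$ does not depend on the real analytic metric of $\mathcal E$, and it is additive in short exact sequences of holomorphic vector bundles.
\end{lem}

\begin{proof}
Let $\widetilde{\mathcal E}$ be a holomorphic bundle on $Y\times\proj^1$ with a real analytic metric. Pull back $L$ and $\Theta$, and put $\widetilde F_p=q_*(L^p\otimes\widetilde{\mathcal E})$. By (\ref{eq_tr}) and (\ref{eq_pl}),
\begin{equation}\label{eq_anom}
\TT_p(\widetilde{\mathcal E}|_0)-\TT_p(\widetilde{\mathcal E}|_\infty)\equiv\int_{\proj^1}\log|z|^2\,\big(\ch(\pi_*\widetilde F_p,h^{L^2})-\eta_0(\widetilde F_p)\big).
\end{equation}
The sequence $\eta_0(\widetilde F_p)$ is Gevrey in $\CC^l(\overline U\times\proj^1)$, by (L) and Proposition \ref{prop_curv} applied to $q$.

The metric of $\pi_*\widetilde F_p=(\pi\circ q)_*(L^p\otimes\widetilde{\mathcal E})$ is the $L^2$-metric for a constant multiple of the fibrewise volume form $\omega^m\wedge q^*\Theta^n$. The ratio of this form to $\omega^{n+m}$ is a positive real analytic function, which we absorb in the metric of $\widetilde{\mathcal E}$. So Proposition \ref{prop_curv}, applied to $\pi\circ q$, shows that $\ch(\pi_*\widetilde F_p,h^{L^2})$ is Gevrey too. Since $\log|z|^2$ is integrable, (\ref{eq_anom}) belongs to $\Gev$.

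We apply this to the deformations of \cite[I]{BGS}. Let $\sigma$ be the section of $\mathcal O_{\proj^1}(1)$ with Fubini--Study norm $|\sigma|^2=(1+|z|^2)^{-1}$. Given two real analytic metrics $h,h'$ on $\mathcal E$, take $\widetilde{\mathcal E}=\mathcal E$ with the metric $|\sigma|^2h+(1-|\sigma|^2)h'$. This proves the first claim.

Given an exact sequence $0\to\mathcal E'\to\mathcal E\to\mathcal E''\to0$, take
\[
\widetilde{\mathcal E}=(\mathcal E\oplus\mathcal E'(1))/\{(s,\sigma s):s\in\mathcal E'\}.
\]
The natural map $\mathcal E'^\perp\oplus\mathcal E'(1)\to\widetilde{\mathcal E}$ is a real analytic isomorphism, and we declare it an isometry. Then $\widetilde{\mathcal E}|_0$ is isometric to $\mathcal E$, and $\widetilde{\mathcal E}|_\infty$ is the orthogonal sum of $\mathcal E'$ and $\mathcal E''$ with the induced metrics. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_2}]
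Choose $\nu$ so large that, over a neighbourhood of $\overline U$, the sheaf $\mathcal V=(\pi\circ q)_*L^\nu$ is a vector bundle and $(\pi\circ q)^*\mathcal V\to L^\nu$ is surjective. Let $\ell$ be the rank of $\mathcal V$. Give $\mathcal V$ a real analytic metric, which exists by Grauert's theorem \cite{Gr}. The Koszul complex of the surjection, with terms
\[
(\pi\circ q)^*\Lambda^j\mathcal V\otimes L^{-j\nu}\otimes E,\qquad0\leq j\leq\ell,
\]
is an exact complex of vector bundles. Lemma \ref{lem_add} and (\ref{eq_projf}) give the difference equation
\begin{equation}\label{eq_kos}
\sum_{j=0}^\ell(-1)^j\ch(\Lambda^j\mathcal V)\,\TT_{p-j\nu}\ \in\ \Gev .
\end{equation}

Fix a residue class $I$ modulo $\nu$. We show by induction on $k$ that $\TT_p^{[k]}$ agrees on $I$ with an element of $\Gev_{\log}$. By (\ref{eq_borel}), this space is stable under shifts of $p$. So the $(k,k)$-component of (\ref{eq_kos}) and the induction hypothesis show that
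\[
\sum_{j=0}^\ell(-1)^j\binom\ell j\TT^{[k]}_{p-j\nu}
\]
agrees on $I$ with an element of $\Gev_{\log}$. This sum is the $\ell$-th difference of $\TT_p^{[k]}$ with step $\nu$. Applying Lemma \ref{lem_diff} $\ell$ times completes the induction.

Thus, on each class $I$, the sequence $\TT_p^{[k]}$ is the sum of a polynomial multiple of $\log p$ and a Gevrey sequence. Asymptotic expansions in $\mathfrak B$ are unique. By Theorem \ref{thm_1}, the polynomial is therefore $A(p)$ and the Gevrey sequence has the expansion $\sum\beta_ip^{d-i}$, whatever $I$ is. There are finitely many classes, so (\ref{eq_gev}) follows.
\end{proof}

Corollary \ref{cor_1} follows from (\ref{eq_log}), (\ref{eq_gev}) and (\ref{eq_trunc}).

\subsection{Comparison with known formulas}

\paragraph{The first logarithmic terms.} We have $n\Td-\Td'=\frac n2+\frac{3n+1}{12}c_1+\cdots$. So for $Y=X$ and $k=0$, formula (\ref{eq_log}) gives back the coefficient $\alpha_0$ of \cite{BV1} and the coefficient $\alpha_1$ of \cite[Theorem 1.3]{Fi}.

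\paragraph{The projective line.} We prove the first statement of Remark \ref{rem_sharp}. Let $M=\proj^1$ and $L=\mathcal O(1)$, with the Fubini--Study metrics, and let $E$ be trivial. Köhler's formula, recalled in \cite[\S4.3]{Fi}, says that up to a polynomial in $p$,
\[
\TT_p=(p+1)\log(p+1)!-2\textstyle\sum_{j=1}^p\log j! .
\]
Hence, up to a polynomial, $\TT_p-\TT_{p-1}=(p+1)\log(p+1)-\log p!$. By Stirling's series, the coefficient of $p^{1-2j}$ in this difference is $-B_{2j}/(2j(2j-1))+O(1)$, where $B_{2j}$ is the Bernoulli number. Its absolute value is asymptotic to $2(2j-2)!/(2\pi)^{2j}$.

Let $\varphi$ be the germ attached to $\TT_p$ by (\ref{eq_borel}). The germ attached to $\TT_p-\TT_{p-1}$ is $(1-e^\xi)\varphi$, and we have just seen that its Laurent series has radius of convergence $2\pi$. So the radius for $\varphi$ is at most $2\pi$. This means that $\limsup_i(|\beta_i|/i!)^{1/i}\geq1/(2\pi)$. In particular, in this example the series (\ref{eq_fin}) diverges for every $p$.

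\begin{thebibliography}{99}
\footnotesize
\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.
\bibitem{BBS} R. Berman, B. Berndtsson, J. Sjöstrand, A direct approach to Bergman kernel asymptotics for positive line bundles, Ark. Mat. 46 (2008).
\bibitem{Bi} J.-M. Bismut, \emph{Hypoelliptic Laplacian and Bott--Chern cohomology}, Progr. Math. 305, Birkhäuser, 2013.
\bibitem{BGS} J.-M. Bismut, H. Gillet, C. Soulé, Analytic torsion and holomorphic determinant bundles I, II, Comm. Math. Phys. 115 (1988).
\bibitem{BK} J.-M. Bismut, K. Köhler, Higher analytic torsion forms for direct images and anomaly formulas, J. Algebraic Geom. 1 (1992).
\bibitem{BMZ} J.-M. Bismut, X. Ma, W. Zhang, Asymptotic torsion and Toeplitz operators, J. Inst. Math. Jussieu 16 (2017).
\bibitem{BV1} J.-M. Bismut, E. Vasserot, The asymptotics of the Ray--Singer analytic torsion associated with high powers of a positive line bundle, Comm. Math. Phys. 125 (1989).
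\bibitem{BV2} J.-M. Bismut, E. Vasserot, The asymptotics of the Ray--Singer analytic torsion of the symmetric powers of a positive vector bundle, Ann. Inst. Fourier 40 (1990).
\bibitem{BFL} J. I. Burgos Gil, G. Freixas i Montplet, R. Li\c{t}canu, Generalized holomorphic analytic torsion, arXiv:1011.3702.
\bibitem{Ch} L. Charles, Analytic Berezin--Toeplitz operators, arXiv:1912.06819.
\bibitem{DLM} X. Dai, K. Liu, X. Ma, On the asymptotic expansion of Bergman kernel, J. Differential Geom. 72 (2006).
\bibitem{De} A. Deleporte, Toeplitz operators with analytic symbols, J. Geom. Anal. 31 (2021).
\bibitem{Fi} S. Finski, On the full asymptotics of analytic torsion, J. Funct. Anal. 275 (2018); arXiv:1705.02779.
\bibitem{Gr} H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, Ann. of Math. 68 (1958).
\bibitem{Ha} M. Hajli, On the coefficients of the asymptotic of analytic torsion, arXiv:2609.38896.
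\bibitem{K1} K. Köhler, The full asymptotic expansion of analytic torsion on homogeneous spaces, arXiv:2602.08132.
\bibitem{K2} K. Köhler, Asymptotics of holomorphic torsion on orbifolds and an equivariant arithmetic Hilbert--Samuel theorem, arXiv:2609.02192.
\bibitem{QM} Q. Ma, Toeplitz operators and the full asymptotic torsion forms, arXiv:2301.04040.
\bibitem{MM} X. Ma, G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. 254, Birkhäuser, 2007.
\bibitem{MZ} X. Ma, W. Zhang, Superconnection and family Bergman kernels, C. R. Math. Acad. Sci. Paris 344 (2007); Math. Ann. 386 (2023).
\bibitem{Pu} M. Puchol, The asymptotic of the holomorphic analytic torsion forms, J. Lond. Math. Soc. (2023); arXiv:1511.04694.
\bibitem{RS} D. B. Ray, I. M. Singer, Analytic torsion for complex manifolds, Ann. of Math. 98 (1973).
\bibitem{RSV} O. Rouby, J. Sjöstrand, S. V\~u Ng\d{o}c, Analytic Bergman operators in the semiclassical limit, arXiv:1808.00199.
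\bibitem{Sj} J. Sjöstrand, \emph{Singularités analytiques microlocales}, Astérisque 95 (1982).
\bibitem{Te} P. Teßmer, Asymptotic equivariant holomorphic torsion forms, arXiv:2408.12559.
\end{thebibliography}

\end{document}
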